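\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathbb A}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\YY}{\mathcal Y}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Exponentially many solutions]{Brezis--Nirenberg problems for local and mixed local-nonlocal operators: chains of bubbles and exponentially many solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

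\begin{document}
\begin{abstract}
We study the critical problem
\[
-\Delta u+\kappa(-\Delta)^su=\la|u|^{p-2}u+|u|^{2^*-2}u\ \text{ in }\Om,\qquad u=0\ \text{ in }\R^N\setminus\Om,
\]
with $\kappa\ge0$ and $\la>0$ fixed. We prove that the number of sign-changing solutions of energy at most $E$, counted up to sign and isometries, is at least $e^{cE}$ for large $E$. This holds in every smooth bounded convex domain, and more generally in every domain with a stable double normal. For the mixed operator we assume $N\ge4$ and $2+\frac{4s}{N-2}<p<2^*-\frac2{N-1}$. For the classical Brezis--Nirenberg problem ($\kappa=0$, $p=2$) the result holds for every $\la>0$ if $N\ge7$, and for every $\la>0$ outside the spectrum if $N=5,6$. Minimax theory yields only linearly many levels below $E$. We show instead that every long binary word is realized by a solution, made of a chain of bubbles of two kinds which crosses the domain. No compactness theorem and no symmetry are used.
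\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Om\subset\R^N$ be a smooth bounded domain, $s\in(0,1)$, $\kappa\ge0$, $\la>0$ and $2\le p<2^*=\frac{2N}{N-2}$. We ask how many solutions there are to
\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases}
-\Delta u+\kappa(-\Delta)^su=\la|u|^{p-2}u+|u|^{2^*-2}u&\text{in }\Om,\\
u=0&\text{in }\R^N\setminus\Om.
\end{cases}
\end{equation}
The choice $\kappa=0$, $p=2$ gives the problem of Brezis and Nirenberg \cite{BN}. The choice $\kappa=1$ gives the mixed problem studied by Bhakta, Biswas and Das \cite{BBD}.

\subsection{Main results}
Let $X_0$ be the space $H^1_0(\Om)$, with functions extended by zero and with the norm $\|u\|=\|\nabla u\|_2$. We normalize $(-\Delta)^s$ so that its bilinear form is
\[
\A(u,v)=\iint_{\R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy.
\]
Weak solutions of \eqref{P} are the critical points in $X_0$ of
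\[
I(u)=\frac12\|u\|^2+\frac\kappa2\A(u,u)-\frac\la p\|u\|_p^p-\frac1{2^*}\|u\|_{2^*}^{2^*}.
\]
Two solutions $u,u'$ are \emph{congruent} if $u'=\pm u\circ T$ for an isometry $T$ of $\R^N$. Let $\mathcal N(E)$ be the number of congruence classes of sign-changing solutions with $I(u)\le E$.

Our assumption on the exponents is the following.
\begin{itemize}
\item[\bf(A)] $N\ge4$ and $2\le p<2^*-\frac2{N-1}$. If $\kappa>0$, then $p>2+\frac{4s}{N-2}$. If $p=2$, then either $N\ge7$, or $N\in\{5,6\}$ and $\la$ is not a Dirichlet eigenvalue of $-\Delta$.
\end{itemize}
Let $\mathcal C$ be the open set of pairs $(P,P')\in\pa\Om\times\pa\Om$, $P\ne P'$, such that the open segment from $P$ to $P'$ lies in $\Om$ and is transversal to $\pa\Om$ at both ends. Put $L=|P-P'|$. The critical points of $L$ in $\mathcal C$ are the \emph{double normals}, that is, the chords orthogonal to $\pa\Om$ at both ends. We assume that there is a stable one, in the following sense.
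\begin{itemize}
\item[\bf(O)] Either there is a compact set $K\subset\mathcal C$ with $\max_KL>\max_{\pa K}L$ or $\min_KL<\min_{\pa K}L$, or $L$ has a nondegenerate critical point in $\mathcal C$.
\end{itemize}
Every convex domain satisfies (O): its diameters form a compact subset of $\mathcal C$, and we can take $K=\{L\ge L_1\}$ with $L_1$ slightly below $\operatorname{diam}\Om$. So does every domain with disconnected boundary, by minimizing the distance between different components of $\pa\Om$.

\begin{theorem}[Exponential multiplicity]\label{main}
Assume {\rm(A)} and {\rm(O)}. Then there is $c>0$ such that
\[
\mathcal N(E)\ge e^{cE}\quad\text{for all large }E.
\]
In particular, this holds for the classical Brezis--Nirenberg problem in every smooth bounded convex domain of dimension $N\ge7$, for every $\la>0$.
\end{theorem}

Theorem \ref{main} follows from a description of the solutions. Let $U$ be the standard positive solution of
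\begin{equation}\label{yamabe}
-\Delta\Psi=|\Psi|^{2^*-2}\Psi,\qquad\Psi\in\mathcal D^{1,2}(\R^N).
\end{equation}

\begin{theorem}[Every word is realized]\label{words}
Assume {\rm(A)} and {\rm(O)}. There are $C_0>0$ and a sign-changing solution $\Psi$ of \eqref{yamabe} with the following property. For every large $k$ and every word $\mathbf a\in\{0,1\}^k$, problem \eqref{P} has a sign-changing solution $u_{\mathbf a}$ with $I(u_{\mathbf a})\le C_0k$ and
\[
\Big\|\nabla\Big(u_{\mathbf a}-\sum_{i=1}^k(-1)^i\mu_i^{-\frac{N-2}2}\Psi_i\Big(\frac{\cdot-x_i}{\mu_i}\Big)\Big)\Big\|_{L^2(\Om)}\to0\quad\text{as }k\to\infty,\text{ uniformly in }\mathbf a.
\]
Here $|x_i-x_j|\simeq|i-j|/k$ and $\mu_i\simeq k^{-2/(p+2-2^*)}$. If $a_i=0$, then $\Psi_i=U$. If $a_i=1$, then $\Psi_i$ belongs to a fixed compact family of conformal images of $\Psi$. Two words of length $k$ give congruent solutions only if they are equal or one is the reverse of the other.
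\end{theorem}

\begin{remark}
A bubble of scale $\mu$ gains energy of order $\mu^{N-p(N-2)/2}$ from the subcritical term and pays $\mu^{2-2s}$ to the nonlocal term. The condition $p>2+\frac{4s}{N-2}$ says that the gain prevails. The further condition $p>2^*-1$ of the compactness method \cite{BBD} is not needed here.
\end{remark}

\begin{remark}
The theorems do not cover $N=3$ or $p\ge2^*-\frac2{N-1}$. In particular, for $\kappa>0$ they require $s<\frac N{2N-2}$. The upper bound on $p$ is exactly where a determinant attached to the infinite chain changes sign, see \eqref{det}. Condition (O) is also a restriction, since a nonconvex domain may contain no double normal; see \cite{Bos} for a planar example. We do not know whether exponential growth holds in every domain.
\end{remark}

\subsection{Literature review}
Consider first $\kappa=0$ and $p=2$. Brezis and Nirenberg \cite{BN} found a positive solution when $N\ge4$ and $\la$ is below the first eigenvalue. Fortunato and Jannelli \cite{FJ} obtained infinitely many solutions in rotationally symmetric domains. Devillanova and Solimini \cite{DS} removed the symmetry when $N\ge7$, by a compactness theorem for subcritical approximations, and Schechter and Zou \cite{SZ} obtained infinitely many sign-changing solutions in the same range. Finite multiplicity results in lower dimensions are due to Clapp and Weth \cite{CW}, among others. Sun, Wei and Yang \cite{SWY} constructed infinitely many solutions in the three-dimensional ball.

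For the mixed operator, positive solutions were studied by Biagi, Dipierro, Valdinoci and Vecchi \cite{BDVV}. Bhakta, Biswas and Das \cite{BBD} extended the results of \cite{DS,SZ} to $\max\{2+\frac{4s}{N-2},2^*-1\}<p<2^*$.

The minimax schemes of \cite{DS,SZ,BBD} give one level for each integer $k$. The $k$-th level carries a solution of augmented Morse index at least $k$, and the Cwikel--Lieb--Rozenblum inequality bounds this index linearly in the energy. These schemes therefore give $O(E)$ levels below $E$. To our knowledge, no exponential lower bound was known for fixed $\la$, even in a ball.

Many concentrating solutions are known when $\la\to0$, with a threshold for $\la$ that depends on the configuration. Examples are the towers of Premoselli \cite{Pr} and the solutions with one sign-changing bubble of Neves, Pistoia and Wang \cite{NPW}.

We use several earlier ideas. Taking the number of bubbles as the large parameter goes back to Wei and Yan \cite{WY}. Long chains of exponentially decaying spikes appear in \cite{AMW,ACP,DWY}, and circulant matrices are used to study such configurations in \cite{DWY,MW}. Our second kind of bubble is the crown of del Pino, Musso, Pacard and Pistoia \cite{DMPP}. Musso and Wei proved its nondegeneracy \cite{MW} and used it as a building block \cite{MW2}. We select its conformal parameters by a retraction argument \cite{Co}, as is done for a single bubble in \cite{NPW}. The coding of multibump solutions by words is familiar from Hamiltonian systems \cite{Se}.

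\subsection{Difficulties and Strategies}
We place $k$ bubbles of alternating signs along a double normal. Neighbours repel each other, the boundary holds the two ends, and the subcritical term balances the repulsion. Four difficulties arise.
\begin{enumerate}
\item The word is arbitrary, so no symmetry is available. We choose a crown that interacts almost like $U$ (Lemma \ref{alphabet}). Every word is then a small perturbation, in the supremum norm, of one periodic chain.
\item The linear theory must be uniform in $k$ and local along the chain. We use Hardy's inequality for the distance to the centres, and weights which are also suited to the nonlocal term.
\item The errors in the forces on single bubbles cannot be summed over $k$ bubbles. We move a whole section of the chain at once, by a deformation of $\Om$, so that the internal forces cancel exactly (Proposition \ref{gradient}).
\item The periodic chain has long-range interactions and an indefinite Hessian, which could be nearly singular. We prove that its symbol is invertible at every frequency (Proposition \ref{hyperbolic}).
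\end{enumerate}

\subsection{Outline and Notation}
Section \ref{prelim} introduces the profiles and the chains. Section \ref{reduction} reduces \eqref{P} to a problem for point charges, which is analysed in Section \ref{charges}. Section \ref{proofs} proves the theorems. Appendix \ref{app} contains the weighted estimates for the nonlocal term. We use the following conventions.
\begin{enumerate}
\item[(i)] $f(t)=|t|^{2^*-2}t$ and $g(t)=\la|t|^{p-2}t$.
\item[(ii)] $n=N-2$, $\gamma=2^*-p$ and $\beta=n\gamma/2=N-np/2$. By (A),
\[
\tfrac2{n+1}<\gamma<2,\qquad\tfrac23<\beta\le2,\qquad np>N,\qquad\beta<2-2s\ \text{ if }\kappa>0.
\]
\item[(iii)] $c_N=n|\mathbb S^{N-1}|$ and $c_0=\sum_{j\ge1}(-1)^{j+1}j^{-n}>0$.
\item[(iv)] The constants $c,C>0$ do not depend on $k$. We write $a\simeq b$ if $cb\le a\le Cb$, and $a\ll b$ if $a\le k^{-c}b$ for large $k$. All estimates, including those written with $o(\cdot)$ as $k\to\infty$, are uniform in the word and in the parameters of the chain.
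\end{enumerate}

\section{Preliminary}\label{prelim}
\subsection{The two profiles}
We have $U(y)=(Nn)^{n/4}(1+|y|^2)^{-n/2}$. Identify $\R^N\cup\{\infty\}$ with $\mathbb S^N$. If $\Psi$ solves \eqref{yamabe}, then $v=\Psi/U$ solves the Yamabe equation on $\mathbb S^N$ and is of class $C^3$. Hence the \emph{charge} $Q(\Psi)=\lim_{|y|\to\infty}|y|^n\Psi(y)$ exists, $\int f(\Psi)=c_NQ(\Psi)$, and
\begin{equation}\label{decay}
\big|\Psi-Q|y|^{-n}\big|+|y|\,\big|\nabla(\Psi-Q|y|^{-n})\big|\le C|y|^{-n-1}\quad\text{for }|y|\ge1.
\end{equation}
If $Q(\Psi)>0$, we define the dilation invariant \emph{weight}
\[
w(\Psi)=\|\Psi\|_p^p\,Q(\Psi)^{-\gamma}.
\]
For $R\in SO(N+1)$, the function $\Psi_R=U\cdot(v\circ R)$ also solves \eqref{yamabe}. We call $\Psi$ \emph{nondegenerate} if the kernel of $-\Delta-f'(\Psi)$ in $\mathcal D^{1,2}(\R^N)$ is generated by the conformal group. Equivalently, it is spanned by the derivatives of $\mu^{-n/2}\Psi_R((\cdot-x)/\mu)$ with respect to $(x,\mu,R)$ at $(0,1,\mathrm{id})$. In that case every $\Psi_R$ is nondegenerate. It is classical that $U$ is nondegenerate.

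We quote the following result. The construction and the estimate are from \cite{DMPP}, and the nondegeneracy is from \cite{MW}; see also \cite{MW2,NPW}.

\begin{theorem}\label{crown}
Let $N\ge4$. For an unbounded set of integers $j$, equation \eqref{yamabe} has a nondegenerate sign-changing solution $\Psi^j$ such that, as $j\to\infty$,
\[
\Big|\Psi^j-U+\sum_{l=1}^jU_{j,l}\Big|\le o(1)\Big(U+\sum_{l=1}^jU_{j,l}\Big)\quad\text{in }\R^N.
\]
Here $U_{j,l}=\nu_j^{-n/2}U((\cdot-y_{j,l})/\nu_j)$, the scale $\nu_j$ is comparable to $j^{-2}$, and the $y_{j,l}$ are the vertices of a regular $j$-gon in $\R^2\times\{0\}$ with centre $0$ and radius $(1-\nu_j^2)^{1/2}$.
\end{theorem}

\begin{lemma}\label{alphabet}
For every $\eta>0$ there are a nondegenerate sign-changing solution $\Psi$ of \eqref{yamabe} and a nonempty compact smooth region $\mathcal R\subset SO(N+1)$ such that
\[
Q(\Psi_R)>0\quad\text{and}\quad|w(\Psi_R)-w(U)|<\eta\qquad\text{for }R\in\mathcal R,
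\]
and the outward normal derivative of $R\mapsto w(\Psi_R)$ is positive on $\pa\mathcal R$.
\end{lemma}
\begin{proof}
Let $v_j=\Psi^j/U$. By Theorem \ref{crown}, $v_j\le1+o(1)$. Since $j\nu_j^{n/2}\to0$, we also have $v_j\to1$ locally uniformly on $\mathbb S^N$ minus a circle. Therefore $Q(\Psi^j_R)\le Q(U)+o(1)$ and $\|\Psi^j_R\|_p\ge\|U\|_p-o(1)$, uniformly in $R$.

Next, $\sum_lU_{j,l}\le CU+\max_lU_{j,l}$ because $\nu_j^{n/2}j^n\le C$, and $\|\max_lU_{j,l}\|_p^p\le Cj^{1-2\beta}\to0$. Dominated convergence gives $\Psi^j\to U$ in $L^p$, and so $w(\Psi^j)\to w(U)$. Thus the infimum of $w(\Psi^j_R)$ over $\{R:Q(\Psi^j_R)>0\}$ tends to $w(U)$.

Fix a large $j$ and put $\Psi=\Psi^j$, $v=v_j$. On the sphere,
\[
w(\Psi_R)=C\,v(R\infty)^{-\gamma}\int_{\mathbb S^N}|v(y)|^p\,|y-R\infty|^{-2\beta}\,dy,\qquad2\beta<N.
\]
As $v$ is smooth where it is positive, this function is smooth on the open set $\{v(R\infty)>0\}$. It tends to $+\infty$ at the boundary of that set. By Sard's theorem we can take for $\mathcal R$ a regular sublevel set just above the minimum.
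\end{proof}

\subsection{Chains}
Let $L_0$ be the critical value of $L$ given by (O).

\begin{lemma}\label{chords}
For every small $\eta>0$ there are compact manifolds with boundary $\mathcal S^\pm$, one of which may be a point, and a smooth map $z\mapsto(P,P',O)$ from $\mathcal S^+\times\mathcal S^-$ to $\mathcal C\times SO(N)$, such that:
\begin{enumerate}
\item[(a)] $z\mapsto(P,P')$ is a submersion with values in a compact set independent of $\eta$, and the first column of $O$ is $(P'-P)/L$;
\item[(b)] $|L-L_0|<\eta$, and the chord makes angles less than $\eta$ with the normals at $P$ and $P'$;
\item[(c)] the outward normal derivative of $L$ is negative on $\pa\mathcal S^+\times\mathcal S^-$ and positive on $\mathcal S^+\times\pa\mathcal S^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the case of a maximum, take a regular value $L_1<L_0$ close to $L_0$. Let $\mathcal S^+$ be the set of all triples as in (a) with $(P,P')\in K\cap\{L\ge L_1\}$, and let $\mathcal S^-$ be a point. As $L_1\to L_0$ these chords approach double normals, which gives (b). For a minimum, exchange the roles of $\mathcal S^\pm$. At a nondegenerate critical point use Morse coordinates, in which $L=L_0-|z^+|^2+|z^-|^2$, and take two small balls and a smooth choice of $O$.
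\end{proof}

Let $\YY$ be the space of $2k$-periodic sequences $b_i=(\alpha_i,\sigma_i,\theta_i)\in\R\times\R\times\R^{N-1}$, $i\in\mathbb Z$, with
\begin{equation}\label{Y}
\alpha_{1-i}=\alpha_i,\quad\sigma_{-i}=\sigma_i,\quad\theta_{-i}=-\theta_i,\qquad\sum_{i=1}^{2k}\sigma_i=0,\quad\sum_{i=1}^{k-1}\theta_i=0.
\end{equation}
We put $\langle b,b'\rangle=\frac12\sum_{i=1}^{2k}b_i\cdot b_i'$, $|b|_1=\sum_{i=1}^{2k}|b_i|$ and $|b|_\infty=\max_i|b_i|$. For $b\in\YY$ define $\xi_i\in\R^N$ by
\[
\xi_1=\big(\tfrac12(1+\sigma_0),0\big),\qquad\xi_{i+1}-\xi_i=(1+\sigma_i,\theta_i)\quad(i\in\mathbb Z).
\]
By \eqref{Y}, the points $\xi_1$ and $\xi_k$ lie on the first axis. Also $\xi_{1-i}$ and $\xi_{2k+1-i}$ are the mirror images of $\xi_i$ in the hyperplanes $\{\xi^1=0\}$ and $\{\xi^1=k\}$.

Put $\ell=L_0/k$, and define $m,\eps,\mu,\tau>0$ by
\begin{equation}\label{scales}
\eps=c_Nm^2\ell^{-n},\qquad\frac\la p\,w(U)\,m^\gamma=\frac{2c_0}\gamma\,\eps,\qquad\mu=m^{2/n},\qquad\tau=\frac{\eps^{1/2}}{\log k}.
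\end{equation}
Then $\eps\simeq\mu^\beta\simeq(\mu/\ell)^n\simeq k^{-n\gamma/(2-\gamma)}$. Since $\frac2{n+1}<\gamma<2$, we get
\[
k\eps\ll1,\qquad\mu\ll\ell,\qquad\mu^{2-2s}\ll\eps\ \text{ if }\kappa>0.
\]

Fix $\eta$ and a word $\mathbf a\in\{0,1\}^k$. A \emph{chain} is given by $z\in\mathcal S^+\times\mathcal S^-$, by $b\in\YY$ with $|b|_\infty\le\delta_0$, and by $R_i\in\mathcal R$ for each $i$ with $a_i=1$. For $1\le i\le k$, let $\Psi_i=U$ if $a_i=0$ and $\Psi_i=\Psi_{R_i}$ if $a_i=1$. Set
\begin{gather*}
x_i=P+\frac Lk\,O\xi_i,\qquad q_i=(-1)^im(1+\alpha_i),\qquad\mu_i=\Big(\frac{|q_i|}{Q(\Psi_i)}\Big)^{2/n}\simeq\mu,\\
V_i(x)=(-1)^i\mu_i^{-n/2}\Psi_i\Big(\frac{x-x_i}{\mu_i}\Big).
\end{gather*}
Thus $\int f(V_i)=c_Nq_i$ and $\|V_i\|_p^p=w(\Psi_i)|q_i|^\gamma$. Moreover $|V_i|\le CU_i$, where
\[
U_i(x)=m(\mu+|x-x_i|)^{-n}.
\]
The small number $\delta_0>0$ depends only on $N$ and $\Om$. Put $\hat\imath=\min\{i,k+1-i\}$. The point $x_i$ is within $C\delta_0\ell\hat\imath$ of its position for $b=0$, so
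\begin{equation}\label{geom}
|x_i-x_j|\simeq\ell|i-j|,\qquad\dist(x_i,\pa\Om)\ge c\,\ell\,\hat\imath.
\end{equation}
The map from $(z,b,(R_i))$ to $(x_i,\mu_i,R_i)_i$ is a submersion. Indeed, by transversality the line through $x_1$ and $x_k$ determines $(P,P')$, and $b$ then describes all remaining positions and scales.

Let $B_i=B(x_i,c_1\ell)$, where $c_1$ is so small that the balls $4B_i$ are disjoint and contained in $\Om$. Put $\Om'=\Om\setminus\bigcup_iB_i$.

\subsection{Weighted norms}
Let
\[
d(x)=\min_i|x-x_i|,\qquad\rho_j(x)=\big(1+\ell^{-2}|x-x_j|^2\big)^{-1/4},\qquad\Theta=m\ell^{-n}(1+d/\ell)^{1-n}.
\]
The letter $\rho$ stands for any of $\rho_1,\dots,\rho_k$. Note that $\rho\simeq\rho(x_i)$ on $B_i$, that $\sum_i\rho(x_i)^2\le C\log k$, and that $\int_\Om\rho^2\le C/k$.

\begin{lemma}\label{basic}
For $\psi\in X_0$ the following hold.
\begin{enumerate}
\item[(a)] $\|\psi/d\|_2\le C\|\psi\|$.
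\item[(b)] $\|\psi\nabla\rho\|_2\le\frac12\|\rho\psi\|$. Hence $\|\rho\nabla\psi\|_2\simeq\|\rho\psi\|$ and $\|\psi\|\le Ck^{1/2}\|\rho\psi\|$.
\item[(c)] $\sum_i|x-x_i|^{-t}\le Cd^{-t}(1+d/\ell)$ for $t\ge2$.
\item[(d)] $\int_\Om\rho^2\Theta^2(\ell+d)^{-2}\le C\eps\log k$, and $\int_\Om\rho^2\Theta^2(\ell+d)^{t-2}\ll\eps$ for $t>0$. Also $\int_{\Om'}\Theta d^{-2}\le Ckm\log k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use coordinates $(x^1,x')$ with the first axis along the chord. The centres lie on a $1$-Lipschitz graph $x'=\varphi(x^1)$, so $|x'-\varphi(x^1)|\le2d$. Hardy's inequality in the variable $x'\in\R^{N-1}$, with $N-1\ge3$, gives (a).

For (b), use $|\nabla\rho_j|\le\rho_j/(2|x-x_j|)$, Hardy's inequality in $\R^N$ with constant $2/n\le1$, and $\rho\ge ck^{-1/2}$ in $\Om$. A ball of radius $r$ contains at most $C(1+r/\ell)$ centres, which gives (c).

For $r\ge\ell$, the set $\Om\cap\{d\le r\}$ has measure at most $Cr^{n+1}$, and the integral of $\rho^2$ over it is at most $C\ell r^{n+1}\log k$. Summing over dyadic values of $r$ gives (d).
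\end{proof}

For $\Xi\in X_0^*$ put $\|\rho\Xi\|_*=\sup_{\|\psi\|\le1}\Xi(\rho\psi)$. If $\Xi$ is a function, then (a) gives
\begin{equation}\label{dual}
\|\rho\Xi\|_*\le C\|\rho\,d\,\Xi\|_2.
\end{equation}
For the nonlocal term we use
\[
|\psi|_s=\|\psi\|_2^{1-s}\|\psi\|^s,\qquad[\phi]_\rho^2=\iint_{\R^{2N}}\rho(x)^2\frac{|\phi(x)-\phi(y)|^2}{|x-y|^{N+2s}}\,dx\,dy.
\]
Lemma \ref{nonlocal} shows that, for $\phi,\psi\in X_0$,
\begin{equation}\label{frac}
[\phi]_\rho\le C|\rho\phi|_s,\qquad|\A(\phi,\rho\psi)|\le C[\phi]_\rho|\psi|_s.
\end{equation}

\section{Reduction to point charges}\label{reduction}
In this section $\eta$ is fixed, and the constants may depend on it.

\subsection{The approximate solution}
Let $G(x,y)=|x-y|^{-n}-H(x,y)$ be $c_N$ times the Dirichlet Green function of $-\Delta$ in $\Om$. We recall the standard bounds $0\le G\le|x-y|^{-n}$, $|\nabla_xG|\le C|x-y|^{-n-1}$ and
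\begin{equation}\label{green}
0<H(x,y)\le\max\{|x-y|,\dist(x,\pa\Om)\}^{-n},\qquad|\nabla_xH|\le\frac{NH}{\dist(x,\pa\Om)}.
\end{equation}
Let $\zeta_i$ be a standard cut-off function, supported in $B_i$ and equal to $1$ on $\frac12B_i$. Define
\[
\Gamma=\sum_iq_iG(\cdot,x_i),\qquad h_i=\Gamma-q_i|\cdot-x_i|^{-n},
\]
and $W=W_1+W_2\in X_0$, where
\[
W_1=\sum_i\zeta_iV_i,\qquad W_2=\Gamma-\sum_i\zeta_iq_i|\cdot-x_i|^{-n}.
\]
Then $W=V_i+h_i$ on $\frac12B_i$ and $W=\Gamma$ on $\Om'$. The function $h_i$ is harmonic in $2B_i$. By \eqref{geom} and Lemma \ref{basic}(c),
\begin{equation}\label{point}
|h_i|+\ell|\nabla h_i|\le Cm\ell^{-n}\ \text{ in }B_i,\qquad|W_2|+(\ell+d)|\nabla W_2|\le C\Theta\ \text{ in }\Om.
\end{equation}
Since $n\ge2$, it follows that
\begin{equation}\label{potential}
d^2|W|^{4/n}\le\frac{C\mu^2}{(\mu+\min\{d,\ell\})^2},\qquad d^2|W|^{p-2}=d^\beta\big(d^2|W|^{4/n}\big)^{1-\beta/2}\le Cd^\beta.
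\end{equation}

Let $E_0=\ker(-\Delta-\la)$ if $p=2$, and $E_0=\{0\}$ otherwise. Let $\Pi$ be the $L^2$ projection onto $E_0$. For $e\in E_0$ with $\|e\|_2\le k^{1/2}\tau$, put
\[
I_e(u)=I(u)+\tfrac12\|\Pi u-e\|_2^2.
\]
Then $I_e''(0)$ is an isomorphism independent of $e$, and $\|\rho e\|\le C\tau$. If $E_0=\{0\}$, then $I_e=I$.

Let $\chi_i$ be a logarithmic cut-off function, supported in $B_i$ and equal to $1$ on $B(x_i,\sqrt{\mu\ell})$, with $|\nabla\chi_i|=o(1)/d$.

\begin{lemma}\label{error}
The following hold.
\begin{enumerate}
\item[(a)] $f'(W)+g'(W)-g'(0)=\sum_i\chi_if'(V_i)+o(1)d^{-2}$ in $\Om$, and $(1-\chi_i)f'(V_i)=o(1)d^{-2}$ in $B_i$.
\item[(b)] If $\|\psi\|=o(1)$, then $\|\rho(I''(W+\psi)-I''(W))\phi\|_*\le o(1)\|\rho\phi\|$.
\item[(c)] $\int_{\Om'}\rho^2(|W|^p+|W|^{2^*})\ll\eps$. If $\kappa>0$, then $[W]_\rho^2\ll\eps$.
\item[(d)] $\|\rho I_e'(W+e)\|_*=o(\tau)$.
\end{enumerate}
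\end{lemma}
\begin{proof}
(a) On $B(x_i,\sqrt{\mu\ell})$ we have $W-V_i=o(1)U_i$, so $f'(W)-f'(V_i)=o(1)d^{-2}$. The remaining terms are $o(1)d^{-2}$ by \eqref{potential} and $|V_i|\le CU_i$. Here we use that $g'$ is constant if $p=2$, and that $\beta<2$ otherwise.

(b) For every $\vartheta>0$, the difference of the two potentials is at most $\vartheta(1+|W|^{4/n})+C_\vartheta|\psi|^{4/n}$. Apply \eqref{potential} and Lemma \ref{basic}(a) to the first term, and Sobolev's inequality to the second.

(c) The first claim follows from \eqref{point}, \eqref{potential} and Lemma \ref{basic}(d). For the second, note that
\[
\|\rho W_1\|^2\le C\log k,\quad\|\rho W_1\|_2^2\le C\mu^2\log^2k,\quad\|\rho W_2\|^2\le C\eps\log k,\quad\|\rho W_2\|_2^2\ll\eps.
\]
Apply \eqref{frac} to $W_1$ and $W_2$ separately, and use $\mu^{2-2s}\ll\eps$.

(d) By \eqref{decay}, \eqref{point} and \eqref{potential},
\[
|\Delta W+f(W)|\le Cm\ell^{-n}\mu(\mu+d)^{-3}\ \text{ in }B_i,\qquad|\Delta W+f(W)|\le C(\mu/\ell)^2\Theta d^{-2}\ \text{ in }\Om'.
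\]
Hence $\|\rho\,d\,(\Delta W+f(W))\|_2^2\le C\eps(\mu/\ell)^2\log^2k\ll\eps$. Next, $d^2g(W)^2$ is at most $C\ell^\beta U_i^p$ in $B_i$, where $\int U_i^p\simeq\eps$, and at most $Cd^{2\beta-2}\Theta^2$ in $\Om'$. So $\|\rho\,d\,g(W)\|_2^2\ll\eps$. Also $\|W\|_1\le Ckm$, so $\|\rho\Pi W\|_2^2\le Ckm^2\ll\eps$. With \eqref{dual}, \eqref{frac} and (c), this proves (d) for $e=0$.

For general $e$ we must add $I'(W+e)-I'(W)$. By (b), this equals $I''(W)e=-f'(W)e$ up to an error of norm $o(\tau)$. By (a),
\[
\|\rho f'(W)e\|_*^2\le o(\tau^2)+C\sum_i\int_{B_i}\rho^2e^2d^{-2}\le o(\tau^2)+Ck\tau^2\ell^n\log k=o(\tau^2).\qedhere
\]
\end{proof}

\subsection{The constrained problem}
For a function $\psi$ put $\psi^{(i)}(y)=(-1)^i\mu_i^{n/2}\psi(x_i+\mu_iy)$. Let $K_i$ be the kernel of $-\Delta-f'(\Psi_i)$. Fix $0\le\chi_0\in C_c^\infty(\R^N)$, equal to $1$ on a ball so large that $(Z,Z')=\int\chi_0ZZ'$ is a scalar product on all these kernels. We write $|Z|$ for its norm. Define $\pi_i\psi\in K_i$ by
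\[
(\pi_i\psi,Z)=\int\chi_0\,\psi^{(i)}Z\quad\text{for all }Z\in K_i.
\]
It depends only on the values of $\psi$ in $B(x_i,C\mu)$. Let $\mathcal L_i(\psi,\psi')=\int_{\R^N}(\nabla\psi\cdot\nabla\psi'-f'(V_i)\psi\psi')$. The map
\begin{equation}\label{single}
\mathcal D^{1,2}\times K_i\to(\mathcal D^{1,2})^*\times K_i,\qquad(\psi,Z)\mapsto\big(\mathcal L_i(\psi,\cdot)-(Z,\pi_i\,\cdot),\ \pi_i\psi\big)
\end{equation}
is Fredholm of index zero. It is injective, as one sees by testing with the kernel of $\mathcal L_i$. By scaling and the compactness of $\mathcal R$, its inverse is uniformly bounded.

For $\mathbf Z=(Z_i)\in\prod K_i$ put $|\mathbf Z|_\rho^2=\sum_i\rho(x_i)^2|Z_i|^2$.

\begin{lemma}\label{linear}
For large $k$, every $\Xi\in X_0^*$ and every $\mathbf Z'\in\prod K_i$, the system
\[
I_e''(W)\phi=\Xi+\sum_i(Z_i,\pi_i\,\cdot),\qquad\pi_i\phi=Z_i'\quad(1\le i\le k)
\]
has a unique solution $(\phi,\mathbf Z)$. It satisfies $\|\rho\phi\|+|\mathbf Z|_\rho\le C(\|\rho\Xi\|_*+|\mathbf Z'|_\rho)$.
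\end{lemma}
\begin{proof}
The system is Fredholm of index zero, so it suffices to prove the estimate.

\noindent\textbf{Step-1:} Write $I_e''(0)[\phi,\psi]=\int\nabla\phi\cdot\nabla\psi+\mathcal B(\phi,\psi)$. By \eqref{frac} and $\|\rho\Pi\phi\|_2\le Ck^{-1/2}\|\phi\|\le C\|\rho\phi\|$,
\begin{equation}\label{B}
|\mathcal B(\phi,\rho\psi)|\le C\|\rho\phi\|\,|\psi|_s.
\end{equation}
Let $\Xi_0=I_e''(0)\phi$. We claim that
\begin{equation}\label{outer}
\|\rho\phi\|\le C\|\rho\Xi_0\|_*.
\end{equation}
By Lemma \ref{basic}(b), $\int\nabla\phi\cdot\nabla(\rho^2\phi)=\|\rho\phi\|^2-\|\phi\nabla\rho\|_2^2\ge\frac34\|\rho\phi\|^2$. Testing with $\rho^2\phi$ and using \eqref{B} and Young's inequality, we get $\|\rho\phi\|\le C\|\rho\Xi_0\|_*+C\|\rho\phi\|_2$. Split the last integral at distance $r$ from the centre of $\rho$. Hardy's inequality gives
\[
\|\rho\phi\|_2\le r\|\rho\phi\|+(\ell/r)^{1/2}\|\phi\|_2.
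\]
Finally, $\|\phi\|_2\le C\|\Xi_0\|_{X_0^*}\le Ck^{1/2}\|\rho\Xi_0\|_*$ by Lemma \ref{basic}(b). A small fixed $r$ gives \eqref{outer}.

\noindent\textbf{Step-2:} Put $t_i=\|\chi_i\phi\|+|Z_i|$ and $T^2=\sum_i\rho(x_i)^2t_i^2$. By \eqref{single} there are $\psi_i\in\mathcal D^{1,2}$ with $\|\psi_i\|\le C$ and
\[
t_i\le C|Z_i'|+\mathcal L_i(\chi_i\phi,\psi_i)-(Z_i,\pi_i\psi_i).
\]
Test the system with $\chi_i\psi_i$. Lemma \ref{error}(a) and $|\nabla\chi_i|=o(1)/d$ give
\[
t_i\le C|Z_i'|+\Xi(\chi_i\psi_i)-\mathcal B(\phi,\chi_i\psi_i)+o(1)\big(\|\nabla\phi\|_{L^2(B_i)}+\|\phi/d\|_{L^2(B_i)}\big).
\]
Multiply by $\rho(x_i)^2t_i$ and sum over $i$. We have $\sum_i\rho(x_i)^2t_i\chi_i\psi_i=\rho\psi$ with $\|\psi\|\le CT$ and $\|\psi\|_2\le C\ell T$. So \eqref{B} and Lemma \ref{basic} give
\[
T\le C\big(\|\rho\Xi\|_*+|\mathbf Z'|_\rho\big)+o(1)\|\rho\phi\|.
\]

\noindent\textbf{Step-3:} By Lemma \ref{error}(a),
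\[
\Xi_0=\Xi+\sum_i(Z_i,\pi_i\,\cdot)+\sum_if'(V_i)\chi_i\phi+o(1)d^{-2}\phi.
\]
Applied to $\rho\psi$, the $i$-th terms of the two sums are at most $C\rho(x_i)t_i\|\psi/d\|_{L^2(B_i)}$. Hence \eqref{outer} gives $\|\rho\phi\|\le C\|\rho\Xi\|_*+CT+o(1)\|\rho\phi\|$. With Step-2, this proves the estimate.
\end{proof}

\begin{proposition}\label{LS}
For large $k$ there is a unique $\phi$ with $\max_j\|\rho_j\phi\|\le\tau$ such that $u=W+e+\phi$ solves
\begin{equation}\label{constrained}
I_e'(u)=\sum_i(Z_i,\pi_i\,\cdot),\qquad\pi_i(u-V_i)=0\quad(1\le i\le k)
\end{equation}
for some $Z_i\in K_i$. It satisfies $\|\rho\phi\|+|\mathbf Z|_\rho=o(\tau)$. The function $u$ is a nondegenerate critical point of $I_e$ on the affine space defined by the constraints, and is a $C^1$ function of $(x_i,\mu_i,R_i)_i$ and $e$.
\end{proposition}
\begin{proof}
The constraints read $\pi_i\phi=Z_i':=-\pi_i(h_i+e)$. Here $|Z_i'|\le C\eps+Cmk^{1/2}\tau$, so $|\mathbf Z'|_\rho=o(\tau)$. On the ball in question we have $\|e+\phi\|\le Ck^{1/2}\tau=o(1)$. By Lemma \ref{error}(b),(d) and Lemma \ref{linear}, the contraction principle applies in the norm $\max_j\|\rho_j\phi\|$ and gives the estimate. The same lemmas show that the linearization of \eqref{constrained} at $u$ is invertible. The implicit function theorem gives the $C^1$ dependence.
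\end{proof}

We call $F=I_e(u)$ the \emph{reduced energy}. It extends as a $C^1$ function to a neighbourhood of the parameter set. We record that
\begin{equation}\label{record}
\|\rho(u-W)\|\le C\tau,\qquad\|\Pi u-e\|_{C^1(\overline\Om)}\le Ck^{1/2}\tau,\qquad[u]_\rho\le C\tau\ \text{ if }\kappa>0.
\end{equation}
By \eqref{point} and \eqref{record}, the function $\psi=u-V_i$ satisfies
\begin{equation}\label{psi}
\|\nabla\psi\|_{L^2(\frac12B_i)}+\|\psi\|_{L^{2^*}(\frac12B_i)}\le C\eps^{1/2}.
\end{equation}
A dot denotes the derivative along a variation of the parameters.

\begin{lemma}\label{natural}
For a variation of the $i$-th bubble alone, with $|\dot x_i|/\mu+|\dot\mu_i|/\mu+|\dot R_i|\le1$,
\begin{equation}\label{one}
\dot F=(Z_i,\pi_i\dot V_i)+O(\eps^{1/2}|Z_i|).
\end{equation}
Moreover $\nabla_eF=e-\Pi u$. For large $k$, every critical point of $F$ gives a solution $u$ of \eqref{P}.
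\end{lemma}
\begin{proof}
We have $\dot F=\sum_j(Z_j,\pi_j\dot u)$ and $\pi_j\dot u=0$ for $j\ne i$. Transport $Z_i$ along the variation by the rotation of the sphere, and put $\Upsilon=(-1)^i\mu_i^{n/2-N}(\chi_0Z_i)((\cdot-x_i)/\mu_i)$. The $i$-th constraint gives $\int\Upsilon(u-V_i)=0$ along the variation. Differentiate this identity, and use $\|\dot\Upsilon\|_{(2^*)'}\le C|Z_i|$ and \eqref{psi}. This proves \eqref{one}. The formula for $\nabla_eF$ holds because the constraints do not involve $e$.

By nondegeneracy, the vectors $\pi_i\dot V_i=(\dot V_i)^{(i)}$ fill a ball of fixed radius in $K_i$. So at a critical point $Z_i=0$ for all $i$ and $\Pi u=e$. Hence $I'(u)=0$.
\end{proof}

\subsection{The gradient of the reduced energy}
The energy of the point charges $q_i$ is
\[
\EE=-c_N\sum_{i<j}\frac{q_iq_j}{|x_i-x_j|^n}+\frac{c_N}2\sum_{i,j}q_iq_jH(x_i,x_j)-\frac\la p\sum_iw(\Psi_i)|q_i|^\gamma.
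\]
By the symmetry of $H$,
\begin{equation}\label{Edot}
\dot\EE=-c_N\sum_i\big(\dot q_ih_i(x_i)+q_i\dot x_i\cdot\nabla h_i(x_i)\big)-\sum_i\int_{\R^N}g(V_i)\dot V_i.
\end{equation}
In the next estimate it is essential that the differences $\dot x_{i+1}-\dot x_i$ appear, and not the $\dot x_i$.

\begin{proposition}\label{gradient}
For every variation with $e$ fixed,
\[
|\dot F-\dot\EE|\le o(\eps)\Big(\frac{|\dot x_1|}\ell+\sum_{i<k}\frac{|\dot x_{i+1}-\dot x_i|}\ell+\sum_i\Big(\frac{|\dot\mu_i|}\mu+|\dot R_i|\Big)\Big).
\]
\end{proposition}
\begin{proof}
\textbf{Step-1:} We improve \eqref{psi} in the core of a bubble. Fix $i$ and put $\psi=u-V_i$. Let $\zeta$ be a standard cut-off function, supported in $\frac12B_i$ and equal to $1$ on $\frac14B_i$. Set
\[
S=\int\zeta U_i^{2^*-1}|\psi|,\qquad S'=\int\zeta U_i\,|f(V_i+\psi)-f(V_i)-f'(V_i)\psi|.
\]
Let $\vartheta>0$. Where $|\psi|/U_i$ is small, the integrand of $S'$ is at most $\vartheta$ times that of $S$. Elsewhere it is at most $C_\vartheta|\psi|^{2^*}$. So, by \eqref{psi},
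\begin{equation}\label{SS}
S'\le\vartheta S+C_\vartheta\eps^{2^*/2}.
\end{equation}
Let $Y$ be a function with $|Y|+(\mu+|x-x_i|)|\nabla Y|\le CU_i$. We test \eqref{constrained} with $\zeta Y$. The nonlocal term is $o(\eps)$ by \eqref{frac}, \eqref{record} and $\|\zeta Y\|_2\le C\mu\log k$. The term with $\Pi u-e$ is $o(\eps)$ because $\|\zeta Y\|_1\le Cm\ell^2$. Since $\|U_i\|_p^p\simeq\eps$ and $\|\psi\|^p_{L^p(\frac12B_i)}\le C\ell^\beta\eps^{p/2}=o(\eps)$, we also have $\int g(u)\zeta Y=\int g(V_i)Y+o(\eps)$. Therefore
\begin{equation}\label{test}
(Z_i,\pi_iY)=\mathcal L_i(\psi,\zeta Y)-\int g(V_i)Y+O(S')+o(\eps),\qquad\int g(V_i)Y=O(\eps).
\end{equation}
For any $\psi'\in H^1(B_i)$,
\begin{equation}\label{comm}
\begin{aligned}
|\mathcal L_i(\psi',\zeta Y)-\mathcal L_i(Y,\zeta\psi')|&=\Big|\int\nabla\zeta\cdot(Y\nabla\psi'-\psi'\nabla Y)\Big|\\
&\le C\eps^{1/2}\big(\|\nabla\psi'\|_{L^2(\frac12B_i)}+\|\psi'\|_{L^{2^*}(\frac12B_i)}\big).
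\end{aligned}
\end{equation}
By \eqref{single} we can solve $\mathcal L_i(Y,\cdot)-(Z,\pi_i\,\cdot)=U_i^{2^*-1}\operatorname{sgn}\psi$ with $\pi_iY=0$. On $\mathbb S^N$, the function $Y^{(i)}/U$ is bounded in $H^1$ and solves a linear equation with bounded potential and bounded right-hand side. It is therefore bounded in $C^1$, and $Y$ is admissible in \eqref{test}. Since $\pi_i(\zeta\psi)=0$, we have $\mathcal L_i(Y,\zeta\psi)=S$. Thus \eqref{test} and \eqref{comm} give $S\le C\eps+CS'$. By \eqref{SS}, $S\le C\eps$, and then $S'=o(\eps)$.

\noindent\textbf{Step-2:} We vary $\mu_i$ and $R_i$, with $|\dot\mu_i|/\mu+|\dot R_i|\le1$. Take $Y=\dot V_i$ in \eqref{test}, so that $\mathcal L_i(Y,\cdot)=0$. On $\frac12B_i$ we have $\psi=h_i+(u-W)$. By \eqref{comm} and \eqref{record}, $\mathcal L_i(u-W,\zeta Y)=O(\eps^{1/2}\tau)=o(\eps)$. As $h_i$ is harmonic, \eqref{point} gives
\[
\mathcal L_i(h_i,\zeta Y)=-\int f'(V_i)\dot V_i\,\zeta h_i=-c_N\dot q_ih_i(x_i)+o(\eps).
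\]
By \eqref{one} and \eqref{Edot}, $\dot F=\dot\EE+o(\eps)$.

\noindent\textbf{Step-3:} We move the centres. By linearity it suffices to treat the variation $\dot x_i=\ell\mathbf n$ for $i\ge j$ and $\dot x_i=0$ for $i<j$, where $1\le j\le k$ and $\mathbf n$ is a unit vector.

Let $d_1$ be the distance to $\bigcup_{i\ge j}B_i$, and $d_2$ the distance to $\bigcup_{i<j}B_i\cup(\R^N\setminus\Om)$. For $i\ge j$, \eqref{geom} shows that $d_2\ge c\ell\min\{i-j+1,k+1-i\}$ on $B_i$. Using the ball $B_i$, $i\ge j$, nearest to $x$, we get $d_1(x)+d_2(x)\ge c(\ell+\min\{|x-x_j|,|x-x_k|\})$. The vector field
\[
\vv=\frac{d_2}{d_1+d_2}\,\ell\,\mathbf n
\]
equals $\dot x_i$ on $B_i$ and vanishes outside $\Om$. With $\varpi=\rho_j^2+\rho_k^2$, it satisfies
\begin{equation}\label{field}
|\vv|\le C\varpi,\qquad|\vv(x)-\vv(y)|\le\frac{\ell|x-y|}{d_1(x)+d_2(x)}\le C\varpi(x)|x-y|.
\end{equation}

For small $t$, the map $T_t=\mathrm{id}+t\vv$ is bi-Lipschitz and preserves $\Om$. Put $J_t(v)=I_e(v\circ T_t^{-1})$. A change of variables shows that $J_t(v)$ is of class $C^2$ in $(t,v)$. Let $u_t$ solve \eqref{constrained} with the centres $x_i+t\dot x_i$. Since $T_t$ is a translation on each $B_i$, the function $u_t\circ T_t$ is a critical point of $J_t$ on the \emph{fixed} affine space $\{v:\pi_i(v-V_i)=0\text{ for all }i\}$. It tends to the nondegenerate critical point $u$ as $t\to0$. By the implicit function theorem it is differentiable in $t$, and hence $\dot F=\pa_tJ_t(u)|_{t=0}$. That is,
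\[
\dot F=\int_{\Om'}\Big(\tfrac12|\nabla u|^2\dv\vv-\nabla u\cdot D\vv\,\nabla u\Big)+r,
\]
where, by \eqref{field},
\[
|r|\le C\int_{\Om'}\varpi(|u|^p+|u|^{2^*})+C\kappa\big([u]_{\rho_j}^2+[u]_{\rho_k}^2\big)+C\|\Pi u-e\|_{C^1}\int_\Om\varpi|u|.
\]
For $2\le t\le2^*$ we have $\int\rho^2|u-W|^t\le C\|\rho(u-W)\|^2\le C\tau^2$. So the first two terms are $o(\eps)$ by Lemma \ref{error}(c) and \eqref{record}. The third occurs only if $p=2$. Then $\|\rho u\|_2^2\le C\eps\log k$, and this term is at most $C\tau(\eps\log k)^{1/2}=o(\eps)$.

Since $\int_{\Om'}\rho^2|\nabla\Gamma|^2\le C\eps\log k$, we may replace $u$ by $\Gamma$ in the main integral, again with an error $C\tau(\eps\log k)^{1/2}$. The integrand becomes the divergence of $\frac12|\nabla\Gamma|^2\vv-(\vv\cdot\nabla\Gamma)\nabla\Gamma$. On $\pa B_i$ write $\Gamma=q_i|x-x_i|^{-n}+h_i$. Only the cross terms have nonzero flux. By the mean value property, their flux out of $B_i$ is $c_Nq_i\dot x_i\cdot\nabla h_i(x_i)$. Hence
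\[
\dot F=-c_N\sum_iq_i\dot x_i\cdot\nabla h_i(x_i)+o(\eps)=\dot\EE+o(\eps).\qedhere
\]
\end{proof}

\begin{lemma}\label{resonance}
If $E_0\ne\{0\}$ and $k$ is large, then $\int e\,\nabla_eF<0$ when $\|e\|_2=k^{1/2}\tau$.
\end{lemma}
\begin{proof}
Here $\kappa=0$, $p=2$ and $n\ge5$. Put $r=k^{1/2}\tau$. Testing \eqref{constrained} with $e$ gives
\[
\int e\,\nabla_eF=-\int f(u)e-\sum_i(Z_i,\pi_ie)=-\int f(u)e+O(kmr).
\]
We have $f(u)e\ge c|e|^{2^*}-C|e||W+\phi|^{2^*-1}$ pointwise. Moreover $\|\phi\|=o(r)$, and $\int|W|^{2^*-1}\le Ckm$ by \eqref{potential} and Lemma \ref{basic}(d). So it suffices to check that $km\ll r^{2^*-1}$. This holds because
\[
km\simeq k^{-\frac{n^2-2n+4}{2(n-2)}},\qquad(k\eps)^{\frac{2^*-1}2}\simeq k^{-\frac{(n+2)(n+4)}{2n(n-2)}},
\]
and $n(n^2-2n+4)-(n+2)(n+4)=(n-4)(n^2+n+2)>0$.
\end{proof}

\section{The energy of the point charges}\label{charges}
We now use the variables $(z,b,(R_i))$. In this section the constants $C$ do not depend on $\eta$.

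\subsection{The periodic chain}
Reflecting a chain in two parallel walls gives the energy
\[
\EE_0(b)=\frac12\sum_{i=1}^{2k}\Big(\sum_{j\ge1}(-1)^{j+1}\frac{(1+\alpha_i)(1+\alpha_{i+j})}{|\xi_{i+j}-\xi_i|^n}-\frac{2c_0}\gamma(1+\alpha_i)^\gamma\Big).
\]
It is defined for all small $2k$-periodic $b$, and is invariant under the reflection in \eqref{Y}. At $b=0$ its derivatives in $\alpha_i$ and $\theta_i$ vanish, and its derivative in $\sigma_i$ does not depend on $i$. So $0$ is a critical point of $\EE_0$ on $\YY$. Let $\HH:\YY\to\YY$ be the Hessian at $0$.

The $(i,j)$ term of $\EE_0$ is $j^{-n}$ times a smooth function of $\alpha_i$, of $\alpha_{i+j}$, and of the mean of $(\sigma_l,\theta_l)$ over $i\le l<i+j$. As $n\ge2$, it follows that
\begin{equation}\label{taylor}
|\EE_0'(b)\dot b-\langle\HH b,\dot b\rangle|\le C|b|_\infty^2|\dot b|_1.
\end{equation}

\begin{proposition}\label{hyperbolic}
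The operator $\HH$ is invertible. Its inverse, and the projections $b\mapsto b_\pm$ onto its positive and negative spectral subspaces $\YY_\pm$, are bounded in $|\cdot|_\infty$ uniformly in $k$.
\end{proposition}
\begin{proof}
\textbf{Step-1:} We compute the Hessian on all periodic sequences. With $\sigma_{i,j}=\sigma_i+\dots+\sigma_{i+j-1}$, and $\theta_{i,j}$ defined likewise, it is one half of the sum over a period of
\[
2c_0(1-\gamma)\alpha_i^2+\sum_{j\ge1}(-1)^{j+1}\Big(\frac{2\alpha_i\alpha_{i+j}}{j^n}-\frac{2n(\alpha_i+\alpha_{i+j})\sigma_{i,j}}{j^{n+1}}+\frac{n(n+1)\sigma_{i,j}^2-n|\theta_{i,j}|^2}{j^{n+2}}\Big).
\]
The corresponding operator is the convolution with a summable kernel independent of $k$. Put
\[
D(\omega)=\sum_{j\ge1}(-1)^{j+1}\frac{1-\cos j\omega}{j^{n+2}},\qquad\text{so that }D''(0)=c_0.
\]
The symbol on the variables $\theta$ is $-nD/(1-\cos\omega)$. On $(\alpha,\sigma)$ it is the Hermitian matrix $M(\omega)$ with
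\[
M_{11}=2D''+2(1-\gamma)c_0,\qquad M_{12}=-\frac{2\mathrm i\,nD'}{\exp(\mathrm i\omega)-1},\qquad M_{22}=\frac{n(n+1)D}{1-\cos\omega}.
\]

\noindent\textbf{Step-2:} We claim that, on $(0,\pi]$,
\begin{equation}\label{Dineq}
D>0,\qquad D''\le c_0,\qquad(D')^2\ge D\,(D''+c_0).
\end{equation}
For $r\ge1$ and $0<\omega<\pi$, insert $j^{-r}=\frac1{(r-1)!}\int_0^\infty t^{r-1}\exp(-jt)\,dt$ and sum a geometric series. This gives
\[
S_r(\omega):=\sum_{j\ge1}(-1)^{j+1}\frac{\sin j\omega}{j^r}=\frac{\sin\omega}{2(r-1)!}\int_0^\infty\frac{t^{r-1}\,dt}{\cosh t+\cos\omega}>0.
\]
Since $D'=S_{n+1}$ and $D'''=-S_{n-1}$, the first two claims follow.

The ratio $S_{n-1}/S_{n+1}$ is a constant times the mean of $t^{-2}$ for the probability measure proportional to $t^n(\cosh t+\cos\omega)^{-1}dt$. If $\omega_1<\omega_2$, the density of the second measure with respect to the first is decreasing in $t$. By Chebyshev's inequality for monotone functions, the ratio is nondecreasing in $\omega$. Hence
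\[
c_0-D''(\omega)=\int_0^\omega S_{n-1}\le\frac{S_{n-1}(\omega)}{S_{n+1}(\omega)}\,D(\omega).
\]
The function $(D')^2-D(D''+c_0)$ vanishes at $0$, and its derivative is $DS_{n-1}-S_{n+1}(c_0-D'')\ge0$. This proves \eqref{Dineq}. Consequently
\begin{equation}\label{det}
\det M=\frac{2n\big[(n+1)D(D''+(1-\gamma)c_0)-n(D')^2\big]}{1-\cos\omega}\le\frac{2nc_0D}{1-\cos\omega}\big(2-(n+1)\gamma\big),
\end{equation}
with equality at $\omega=0$. The function $D/(1-\cos\omega)$ is continuous and positive on the whole circle, with value $c_0$ at $0$. Since $\gamma>\frac2{n+1}$, both $\det M$ and the symbol on $\theta$ are negative at every frequency.

\noindent\textbf{Step-3:} We use the Wiener--L\'evy theorem \cite{Zy}: if $\varphi$ has an absolutely convergent Fourier series, then so does every function analytic near the range of $\varphi$, composed with $\varphi$. The eigenvalues of $M$ are $\frac12(\operatorname{tr}M\pm\sqrt{(\operatorname{tr}M)^2-4\det M})$ and have opposite signs. Hence $M^{-1}$, the two spectral projections of $M$, and the inverse of the symbol on $\theta$ define convolutions with summable kernels. These are bounded in $|\cdot|_\infty$ uniformly in $k$. They commute with the reflection in \eqref{Y} and preserve mean zero.

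The space $\YY$ is the orthogonal sum of three subspaces invariant under $\HH$, and the projections onto them are bounded in $|\cdot|_\infty$. The first consists of the constant sequences $\alpha$, and there $\HH=2(2-\gamma)c_0>0$. The second consists of the pairs $(\alpha,\sigma)$ of mean zero, and there $\HH$ is the convolution with symbol $M$. The third consists of the odd sequences $\theta$ whose components are orthogonal to the odd periodic sequence $\mathbf s$ with $\mathbf s_i=1$ for $0<i<k$. There $\HH$ is the compression of a negative definite convolution $T$. So it is negative definite, and componentwise
\[
\HH^{-1}\theta=T^{-1}\theta-\frac{\langle T^{-1}\theta,\mathbf s\rangle}{\langle T^{-1}\mathbf s,\mathbf s\rangle}\,T^{-1}\mathbf s.
\]
Since $|\langle T^{-1}\mathbf s,\mathbf s\rangle|\ge ck$, this inverse is bounded as well.
\end{proof}

\subsection{The effect of the boundary}
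We write $o_\eta(1)$ for a quantity independent of $k$ which tends to $0$ with $\eta$. The symbol $o(\cdot)$ refers to $k\to\infty$ with $\eta$ fixed.

\begin{proposition}\label{expansion}
The reduced energy satisfies
\begin{align}
\big|\eps^{-1}\nabla_bF-\HH b\big|_\infty&\le C|b|_\infty^2+o_\eta(1)+o(1),\label{Fb}\\
\nabla_zF&=-\Lambda\nabla_zL+o(k\eps),\qquad\Lambda\ge ck\eps,\label{Fz}\\
\nabla_{R_i}F&=-\frac\la p|q_i|^\gamma\,\nabla_{R_i}w(\Psi_{R_i})+o(\eps).\label{FR}
\end{align}
\end{proposition}
\begin{proof}
The bracket in Proposition \ref{gradient} is $O(|\dot b|_1)$ for a variation of $b$. It is $O(k)$ for a unit variation of $z$, and $O(1)$ for a unit variation of $R_i$. The orthogonal projection onto $\YY$ is bounded in $|\cdot|_1$, so the norm dual to $|\cdot|_1$ on $\YY$ is comparable to $|\cdot|_\infty$. We may therefore replace $F$ by $\EE$. Then \eqref{FR} is immediate.

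Fix a large integer $J$. Call $(i,j)$ an \emph{end pair} if $i,j\le J$ or $i,j>k-J$. All other pairs satisfy $\hat\imath+|i-j|>J$. By \eqref{geom} and \eqref{green},
\[
H(x_i,x_j)+\ell\hat\imath\,|\nabla_xH(x_i,x_j)|\le C\ell^{-n}(\hat\imath+|i-j|)^{-n}.
\]
So the other pairs contribute to the derivative of the second sum in $\EE$ at most
\begin{equation}\label{tail}
C\eps\sum_i\max\{J,\hat\imath\}^{1-n}\Big(|\dot\alpha_i|+\frac{|\dot x_i|}{\ell\hat\imath}\Big)\le C\eps\frac{\log J}J\Big(\sum_i|\dot\alpha_i|+\max_i\frac{|\dot x_i|}\ell\Big).
\end{equation}
For the end pairs we dilate $\Om$ about $P$, and similarly about $P'$. The dilated domains converge to a half-space, so
\begin{equation}\label{image}
\Big(\frac Lk\Big)^nH\Big(P+\frac LkO\xi,\,P+\frac LkO\xi'\Big)-|\xi-\bar\xi'|^{-n}\to0\quad\text{locally in }C^1,
\end{equation}
where the bar denotes the reflection in the hyperplane $O^{-1}T_P\pa\Om$.

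To prove \eqref{Fb}, use the symmetry \eqref{Y} to write the interaction part of $\EE_0$ as
\[
\frac12\sum_{i=1}^k\ \sum_{j\in\mathbb Z,\,j\ne i}(-1)^{i+j+1}\frac{(1+\alpha_i)(1+\alpha_j)}{|\xi_i-\xi_j|^n}.
\]
The terms with $1\le j\le k$ give the first sum in $\eps^{-1}\EE$, up to the factor $(L_0/L)^n=1+O(\eta)$. By \eqref{scales} and Lemma \ref{alphabet}, the terms with exponent $\gamma$ in $\EE_0$ and $\eps^{-1}\EE$ also agree up to factors $1+O(\eta)$. These parts have derivatives $O(|\dot b|_1)$.

The hyperplane in \eqref{image} makes an angle less than $\eta$ with $\{\xi^1=0\}$, and the mirror image of $\xi_j$ in the latter is $\xi_{1-j}$. So the end pairs $(i,j)$ match the terms $(i,1-j)$ and $(i,2k+1-j)$ of $\EE_0$, with an error $C_J\eta+o(1)$ in $C^1$. The remaining terms of $\EE_0$ have $|i-j|>J$, and their derivative is at most $CJ^{-1}|\dot b|_1$. With \eqref{tail} we obtain
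\[
|\eps^{-1}\dot\EE-\EE_0'(b)\dot b|\le\big(CJ^{-1}\log J+C_J\eta+o(1)\big)|\dot b|_1.
\]
As $J$ is arbitrary, \eqref{taylor} gives \eqref{Fb}.

A variation of $z$ moves the centres by a similarity and fixes the charges. The first sum in $\EE$ equals $k\eps(c_0+O(\delta_0+\eta)+o(1))\ge ck\eps$, and it depends on $z$ only through a factor $L^{-n}$. This gives the term $-\Lambda\nabla_zL$. For $i\le J$ we have $\dot x_i=\dot P+O(J\ell)$, with $\dot P$ tangent to $\pa\Om$. The function $|\xi-\bar\xi'|$ is invariant under simultaneous tangential translations, so by \eqref{image} the end pairs contribute $o(k\eps)$. By \eqref{tail}, the other pairs contribute $O(k\eps J^{-1}\log J)$. Letting $J\to\infty$ gives \eqref{Fz}.
\end{proof}

\section{Exponentially many sign-changing solutions}\label{proofs}
\noindent\textbf{Proof of Theorem \ref{words}:}

\noindent\textbf{Step-1:} We define a descent field for $F$ by
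\[
\dot b=-\eps^{-1}|\HH|^{-1}\nabla_bF,\qquad\dot z=-\nabla_zF,\qquad\dot R_i=-\nabla_{R_i}F,\qquad\dot e=-\nabla_eF.
\]
The operator $|\HH|^{-1}b=\HH^{-1}(b_+-b_-)$ is positive definite, so $\dot F<0$ away from critical points. By Proposition \ref{hyperbolic} and \eqref{Fb}, if $|b_\pm|_\infty\le\delta\le\delta_0/2$ then
\[
|\dot b_++b_+|_\infty+|\dot b_--b_-|_\infty\le C\delta^2+o_\eta(1)+o(1).
\]
We fix first $\delta$ and then $\eta$ so that the right-hand side is less than $\delta/2$ for large $k$. This fixes $\Psi$, $\mathcal R$ and $\mathcal S^\pm$. For a word $\mathbf a$, put
\begin{align*}
\mathcal M^+&=\mathcal S^+\times\{b_+\in\YY_+:|b_+|_\infty\le\delta\},\\
\mathcal M^-&=\mathcal S^-\times\{b_-\in\YY_-:|b_-|_\infty\le\delta\}\times\prod_{a_i=1}\mathcal R\times\{e\in E_0:\|e\|_2\le k^{1/2}\tau\}.
\end{align*}
We claim that, for large $k$, the field points strictly inwards at the boundary of each factor of $\mathcal M^+$, and strictly outwards at the boundary of each factor of $\mathcal M^-$. For $b_\pm$ this follows from the last inequality. For $z$ it follows from \eqref{Fz} and Lemma \ref{chords}(c). For $R_i$ it follows from \eqref{FR} and Lemma \ref{alphabet}, and for $e$ from Lemma \ref{resonance}. The threshold for $k$ does not depend on $\mathbf a$.

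\noindent\textbf{Step-2:} Suppose that $F$ has no critical point in $\mathcal M^+\times\mathcal M^-$. By compactness, a uniformly close smooth field has the same strict boundary behaviour, and decreases $F$ at a rate bounded away from zero. Every trajectory therefore leaves $\mathcal M^+\times\mathcal M^-$ in finite time. It does so when it first meets $\mathcal M^+\times\pa\mathcal M^-$. This set is closed and the exit is strict, so the exit time is continuous (Wa\.zewski's principle, see \cite{Co}).

Fix a point of $\mathcal M^+$, and send each point of $\mathcal M^-$ to the $\mathcal M^-$ component of its exit point. This is a retraction of $\mathcal M^-$ onto $\pa\mathcal M^-$. But $\mathcal M^-$ is a compact topological manifold with nonempty boundary. The mod $2$ fundamental class of its boundary vanishes in $\mathcal M^-$, so no such retraction exists. Hence $F$ has a critical point. The parametrization of the chains is a submersion, so Lemma \ref{natural} gives a solution $u_{\mathbf a}$ of \eqref{P}.

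\noindent\textbf{Step-3:} The gradients of $W_2$ and of $\sum_i(1-\zeta_i)V_i$ are bounded by $C\Theta/(\ell+d)$. By Lemma \ref{basic} and \eqref{record},
\begin{equation}\label{close}
\|u_{\mathbf a}-W_1\|^2+\Big\|\nabla\Big(u_{\mathbf a}-\sum_iV_i\Big)\Big\|_{L^2(\Om)}^2\le Ck\eps\log k\to0.
\end{equation}
This is the stated expansion, since $\mu\simeq k^{-2/(2-\gamma)}$. It gives $I(u_{\mathbf a})\le C\|u_{\mathbf a}\|^2\le C_0k$. It also shows that $u_{\mathbf a}$ changes sign, because the profiles $\Psi_i$ are positive near infinity and the signs $(-1)^i$ alternate.

\noindent\textbf{Step-4:} It remains to recover the word from the solution. Put $M_0=\int U^{2^*}$ and $M_1=\int|\Psi|^{2^*}$. Testing \eqref{yamabe} with $\Psi^\pm$ and using the sharp Sobolev inequality gives $M_1\ge2M_0$. Let $r=\sqrt{\mu\ell}$. By \eqref{close}, the measure $|u_{\mathbf a}|^{2^*}dx$ gives mass $M_{a_i}+o(1)$ to both $B(x_i,r)$ and $B(x_i,5r)$. It gives mass $o(1)$ to every ball of radius $r$ which meets no $B(x_i,r)$.

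Suppose that $u_{\mathbf a'}=\pm u_{\mathbf a}\circ T$, and let $x_j'$ be the centres of $u_{\mathbf a'}$. Then each $Tx_j'$ lies within $2r$ of some $x_{i(j)}$, and comparing masses gives $a_j'=a_{i(j)}$. In both chains, two centres whose indices differ by $l$ are at distance $l\ell(1+O(\delta+\eta))$. So $j\mapsto i(j)$ is a permutation which maps neighbours to neighbours. It is therefore the identity or the reversal. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}:}
For large $E$ take $k=\lfloor E/C_0\rfloor$. Theorem \ref{words} gives at least $2^{k-1}$ pairwise non-congruent sign-changing solutions of energy at most $E$. The claim holds for any $c<(\log2)/C_0$. \qed

\appendix
\section{Weighted estimates for the nonlocal term}\label{app}
\begin{lemma}\label{nonlocal}
The inequalities \eqref{frac} hold with $C=C(N,s)$.
\end{lemma}
\begin{proof}
Take the centre of $\rho$ as the origin. By the Fourier transform and the inequalities of H\"older and Hardy,
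\begin{equation}\label{interp}
\A(\psi,\psi)+\int_{\R^N}\psi^2|x|^{-2s}\le C|\psi|_s^2.
\end{equation}
Fix $y$ and put $r=\ell+|y|$. If $|x-y|\le r/2$, then $|\rho(x)-\rho(y)|\le C\rho(y)|x-y|/r$. Moreover $\rho(x)\le C\rho(y)$ for $|x|\ge r$, and $\int_{|x|\le r}\rho^2\le Cr^N\rho(y)^2$. Hence
\[
\int_{\R^N}\frac{|\rho(x)-\rho(y)|^2}{|x-y|^{N+2s}}\,dx\le C\rho(y)^2r^{-2s}.
\]
The first inequality in \eqref{frac} now follows from \eqref{interp}, applied to $\rho\phi$, and the identity
\[
\rho(x)(\phi(x)-\phi(y))=(\rho\phi)(x)-(\rho\phi)(y)+(\rho(y)-\rho(x))\phi(y).
\]

For the second inequality, by symmetry it suffices to integrate over $|x|\le|y|$. There $0\le\rho(x)-\rho(y)\le\rho(x)\min\{1,|x-y|/|x|\}$, so
\[
|(\rho\psi)(x)-(\rho\psi)(y)|\le\rho(x)\Big(|\psi(x)-\psi(y)|+\min\Big\{1,\frac{|x-y|}{|x|}\Big\}|\psi(x)|\Big).
\]
Since $\int\min\{1,|x-y|/|x|\}^2|x-y|^{-N-2s}\,dy=C|x|^{-2s}$, the Cauchy--Schwarz inequality and \eqref{interp} complete the proof.
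\end{proof}

\end{document}
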